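\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Sweak}{\mathcal{S}_{\mathrm{weak}}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[A short proof of weak-BV H\"older stability]{A short proof of weak-BV H\"older stability in $L^2$ for conservation laws}
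\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35L65; Secondary 76N15, 35B35.}
\keywords{Conservation law, relative entropy, shift, front tracking, isothermal gas, stability.}

\begin{document}

\begin{abstract}
Chen, Faile and Krupa proved the estimate
\[
\norm{u(\cdot,t)-v(\cdot,t)}_{L^2}\le K\sqrt{\norm{u(\cdot,0)-v(\cdot,0)}_{L^2}},
\]
locally in space, when $u$ is a bounded entropy solution with strong traces and $v$ is either a small-BV solution of a $2\times2$ system or a large-BV solution of isothermal Euler. We give a short proof which treats the two cases together. The main step is a direct proof of the dissipation estimate at a shifted shock. It uses an explicit continuous shift velocity, and it applies to shocks of every size and to every sufficiently large ratio of weights. No result from the theory of $a$-contraction is assumed.
\end{abstract}

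\maketitle
\tableofcontents

\section{Introduction}

We study systems of two conservation laws on the line,
\begin{equation}\label{system}
\partial_tu+\partial_xf(u)=0,\qquad u(\cdot,0)=u^0 .
\end{equation}
The states lie in a bounded, open, convex set $\cV\subset\R^2$, and $f\in C^4(\bar\cV)$. We are given $\eta,q\in C^3(\bar\cV)$ with $\eta''>0$ and $q'=\eta'f'$ in $\cV$. A weak solution is called entropic if
\begin{equation}\label{entropy}
\iint\big(\phi_t\,\eta(u)+\phi_x\,q(u)\big)\,dx\,dt+\int\phi(x,0)\,\eta(u^0)\,dx\ge0
\end{equation}
for all test functions $\phi\ge0$. One example is the isothermal gas, for which $u=(\tau,w)$, $\bar\cV\subset\{\tau>0\}$, and
\begin{equation}\label{isothermal}
\partial_t\tau-\partial_xw=0,\qquad \partial_tw+\partial_x(1/\tau)=0,\qquad \eta=\tfrac12w^2-\log\tau,\qquad q=w/\tau .
\end{equation}

\begin{definition}[Strong traces \cite{LV}]
A function $u\in L^\infty(\R\times[0,T))$ has \emph{strong traces} if, for each Lipschitz curve $h$, there are $u_\pm\in L^\infty(0,T)$ with
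\[
\lim_{n\to\infty}\int_0^T\operatorname*{ess\,sup}_{0<y<1/n}|u(h(t)\pm y,t)-u_\pm(t)|\,dt=0 .
\]
\end{definition}

Let $\Sweak$ be the set of entropic weak solutions on $\R\times[0,T)$ which take values in $\cV$ and have strong traces. For $t\in[0,T]$, the profile $u(\cdot,t)$ is that of the representative which is weakly-$*$ continuous in time.

Fix an open convex set $\cW$ with $\bar\cW\subset\cV$. As in \cite{CFK}, we compare $u\in\Sweak$ with a reference solution $v$ of one of two kinds.

\smallskip
\noindent\textbf{(Problem $\epsilon$-BV)} The system satisfies Assumption~\ref{assum} below, and $d\in\cW$ is fixed. The datum satisfies $\norm{v^0-d}_{L^\infty}\le\epsilon$ and $\TV v^0\le\epsilon$, and $v$ is the classical small-BV solution.

\smallskip
\noindent\textbf{(Problem Isothermal)} The system is \eqref{isothermal}, and $M>0$ and $u_{\pm\infty}\in\cW$ are fixed. The datum takes values in $\bar\cW$ and satisfies $\TV v^0\le M$ and $v^0-u_{\pm\infty}\in L^1(\R_\pm)$, and $v$ is the solution of Colombo and Risebro \cite{CR}.

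\smallskip
Our purpose is to give a new proof of the main theorem of Chen, Faile and Krupa.

\begin{theorem}[Main Theorem, {\cite[Theorem 1]{CFK}}]\label{main}
Consider (Problem $\epsilon$-BV) with $\epsilon$ small enough, or (Problem Isothermal) with any $M$. Let $\hat\lambda$ be a speed of information, as in \eqref{speed}. For $u\in\Sweak$, $R>0$ and $t\in[0,T]$, set
\[
\cE=\norm{u^0-v^0}_{L^2((-R-\hat\lambda t,\,R+\hat\lambda t))}.
\]
There is a constant $K$, independent of $u$, $v^0$, $R$ and $T$, such that
\begin{equation}\label{estimate}
\norm{u(\cdot,t)-v(\cdot,t)}_{L^2((-R,R))}\le K\big(\cE+t^{1/4}\sqrt{\cE}\big).
\end{equation}
In particular, the left side is at most $K_{R,T}\sqrt\cE$, with $K_{R,T}$ independent of $u$ and $v^0$.
\end{theorem}

The last assertion is the form stated in \cite{CFK}. It follows from \eqref{estimate} because $\cV$ is bounded, so that $\cE\le K(R+\hat\lambda T)^{1/2}$. We do not track the growth of $K$ with $M$.

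The proof quotes three classical facts: Lax's local description of wave curves, Glimm's interaction estimate, and the existence of the $L^1$-Lipschitz semigroup whose trajectories are the solutions $v$. All three are also used in \cite{CFK}, and none of them concerns $u$.

\subsection{Idea of the proof and relation to earlier work}

The relative entropy method is due to Dafermos \cite{Da79} and DiPerna \cite{DiP}. It applies to a shock once the shock is moved by a shift (Vasseur \cite{V}, Leger and Vasseur \cite{LV}) and its two sides are given different weights (Kang and Vasseur \cite{KV}). Chen, Krupa and Vasseur \cite{CKV} inserted shifts and weights into a front tracking approximation $\psi$ and obtained qualitative weak-BV stability. Cheng \cite{Ch} did this for the isothermal gas. The further idea of \cite{CFK} is that a shock of size $s_0$ and speed $\sigma_0$, moved along a curve $h$, should dissipate $s_0|\dot h-\sigma_0|^2$, and that this dissipation controls $\norm{\psi-v}_{L^1}$. We keep that strategy and simplify each of its parts.

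\begin{itemize}
\item \textbf{Dissipation at a shock.} In \cite{CFK} the estimate for small shocks rests on the long analysis by Golding, Krupa and Vasseur \cite{GKV} of the set where the two weighted entropies agree, followed by a second analysis at several scales. Large shocks need a separate result \cite{Kr}. The later works \cite{CFK2,KMOV} quote the small shock estimate from \cite{CFK}.

We return instead to an idea of Leger and Vasseur \cite{LV}, whose shift velocity for a $1$-shock is essentially $\min\{\lambda_1(u),\,q(u;u_L)/\eta(u|u_L)\}$. For Burgers' equation the quotient equals $\frac23u+\frac13u_L$, which suggests
\[
V(u)=\min\big\{\lambda_1(u),\ \tfrac23\lambda_1(u)+\tfrac13\lambda_1(u_L)\big\}-\Lambda|u-u_L|^2 .
\]
With this velocity the relative entropy flux $G$ from the left into the shift is nonnegative, so a larger left weight can only help. We show that every error term is at most $C_0s_0G$, except in one regime where the computation reduces to that for Burgers' equation. This is the main new step.

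\item \textbf{Front tracking and the weight.} Since the ratio of weights has no upper limit, the exponential weight used in \cite{CFK} for small data now serves for large data too, with no case analysis. We resolve each collision just before it happens. This disposes of multiple collisions and of time traces of $u$. No non-physical fronts or interpolated wave curves are needed.

\item \textbf{The $L^1$ estimate.} The distance from $\psi$ to $v$ is estimated in \cite{CFK} by homotopies of approximate solutions, and in \cite{CFK2} by the functional of Bressan, Liu and Yang. We use only the argument behind Bressan's error formula \cite[Theorem 2.9]{B}.
\end{itemize}

\subsection{Plan of the paper}
Section~\ref{sec:prelim} contains the hypotheses and standard tools. Section~\ref{sec:diss} states the estimates at a single front. We construct $\psi$ in Section~\ref{sec:ft} and the weight in Section~\ref{sec:weight}, and prove Theorem~\ref{main} in Section~\ref{sec:proof}. The shock estimate is proved in Section~\ref{sec:shock}, which is independent of Sections~\ref{sec:ft}--\ref{sec:proof}.

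\subsection{Notation}
The letters $K$ and $c$ denote large and small positive constants which may change between lines. They, and the constants in $O(\cdot)$, depend only on the system, $\cV$, $\cW$, and $d$ or $(M,u_{\pm\infty})$. We write $(\gamma)_\pm=\max\{\pm\gamma,0\}$.

\section{Assumptions and preliminaries}\label{sec:prelim}

For states $a,b$ and a speed $\sigma$, define
\begin{gather*}
\eta(a|b)=\eta(a)-\eta(b)-\eta'(b)(a-b),\qquad q(a;b)=q(a)-q(b)-\eta'(b)(f(a)-f(b)),\\
G_\sigma(a;b)=q(a;b)-\sigma\,\eta(a|b).
\end{gather*}
A triple $(u_-,u_+,\sigma)$ with distinct $u_\pm\in\bar\cV$ is an \emph{entropic discontinuity} if
\begin{equation}\label{RH}
f(u_+)-f(u_-)=\sigma(u_+-u_-),\qquad P:=\sigma\big(\eta(u_+)-\eta(u_-)\big)-\big(q(u_+)-q(u_-)\big)\ge0 .
\end{equation}
The following is \cite[Assumption 1]{CFK} for two equations, regrouped.

\begin{assumption}\label{assum}\hfill
\begin{enumerate}
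\item[(a)] In $\cV$, the matrix $f'$ has eigenvalues $\lambda_1<\lambda_2$, and both fields are genuinely nonlinear.
\item[(b)] If $b\in\cV$ and $l$ is a left eigenvector of $f'(b)$, then $l\cdot f$ is convex or concave on $\cV$.
\item[(c)] For $u\in\cV$, the curve $S_u(s)$ of $1$-shocks with left state $u$ is defined globally in $\cV$ and parametrized by $s=|S_u(s)-u|$. Its speed $\sigma_u(s)$ satisfies $\dot\sigma_u(s)<0$, and $\frac{d}{ds}\eta(u|S_u(s))>0$, for $s>0$.
\item[(d)] Every entropic discontinuity has $\sigma>\lambda_1(u_+)$. If in addition $u_-\in\cV$ and $\sigma\le\lambda_1(u_-)$, then $u_+=S_{u_-}(s)$ and $\sigma=\sigma_{u_-}(s)$ for some $s$.
\item[(e)] Conditions (c) and (d) hold for the mirrored system, with fluxes $-f$ and $-q$. These are the conditions on $2$-shocks.
\end{enumerate}
\end{assumption}

The matrix $\eta''f'$ is symmetric. So if $r$ is a right $i$-eigenvector at $b$, then $l=\eta''(b)r$ is a left $i$-eigenvector, orthogonal to the other right eigenvector. Differentiating the eigenvalue equation along $r$ gives
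\begin{equation}\label{gnl}
l\cdot f''(b)(r,r)=(l\cdot r)\,\nabla\lambda_i(b)\cdot r .
\end{equation}

\subsection{Wave curves and the semigroup}
Let $T_i(\gamma)u_L$ be the right state of the $i$-wave with left state $u_L$ and signed strength $\gamma$. The wave is a shock if $\gamma<0$ and a rarefaction if $\gamma\ge0$. In (Problem $\epsilon$-BV), $|\gamma|$ is the size of the jump for a shock and the arclength for a rarefaction. In (Problem Isothermal) we have $\lambda_i=(-1)^i/\tau$, and we parametrize the curves by
\begin{equation}\label{isocurves}
\log\frac{\tau_R}{\tau_L}=(-1)^{i+1}\gamma,\qquad w_R-w_L=\omega(\gamma):=\gamma-\kappa\big((\gamma)_-\big),\qquad \kappa(\xi):=2\sinh\frac\xi2-\xi .
\end{equation}
Here the entropic discontinuities are exactly the shocks, and their speeds are $(-1)^i(\tau_L\tau_R)^{-1/2}$. A $1$-shock with $\gamma=-\xi$ has speed $-e^{\xi/2}/\tau_L$, and $\eta(u_L|u_R)=2\sinh^2(\xi/2)+e^\xi-1-\xi$. These formulas give Assumption~\ref{assum} on the whole half-plane $\tau>0$.

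The states of our approximations will lie in a compact set $\cK$, fixed in Lemma~\ref{lem:inter}, with two properties.
\begin{enumerate}
\item[(K1)] There is $\lambda_*$ with $\max_\cK\lambda_1<\lambda_*<\min_\cK\lambda_2$.
\item[(K2)] For some $\delta_0>0$ and $\bar s>\operatorname{diam}\cK$, the map $(u,s)\mapsto(S_u(s),\sigma_u(s))\in\cV\times\R$ is $C^3$ on the set where $\operatorname{dist}(u,\cK)\le\delta_0$ and $0\le s\le\bar s$. The same holds for the mirrored system.
\end{enumerate}
In (Problem $\epsilon$-BV), a small closed ball about $d$ has these properties, by Lax's theory \cite[Chapter 8]{Da}. That theory also says that $\dot S_u(0)$ is a unit $1$-eigenvector, that $\sigma_u(0)=\lambda_1(u)$, and that $\dot\sigma_u(0)=\frac12\nabla\lambda_1(u)\cdot\dot S_u(0)<0$. In (Problem Isothermal), any compact subset of the half-plane has these properties, once $\cV$ is enlarged to a rectangle containing the states in (K2). We make this enlargement, which only enlarges $\Sweak$.

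For $a\in\bar\cV$ and $b\in\cK$, convexity and Taylor's formula give
\begin{equation}\label{square}
c|a-b|^2\le\eta(a|b)\le K|a-b|^2,\qquad |q(a;b)|\le K|a-b|^2 .
\end{equation}
A \emph{speed of information} is any $\hat\lambda$ such that
\begin{equation}\label{speed}
|q(a;b)|\le\hat\lambda\,\eta(a|b)\quad\text{and}\quad|\lambda_i(b)|\le\hat\lambda\qquad(a\in\cV,\ b\in\cK,\ i=1,2).
\end{equation}
We apply \eqref{speed} only to values $a$ of $u$, so the original $\cV$ may be kept here.

The next result is the construction of the reference solutions. See \cite{BC} and \cite[Chapters 8 and 9]{B} for small data. For the isothermal gas see \cite{CR}, which we use in Lagrangian form, as \cite{CFK} does to define $v$.

\begin{proposition}[Standard Riemann semigroup]\label{prop:sg}
There are a set $\cD$ of uniformly bounded BV functions and a semigroup $\cS_t\colon\cD\to\cD$, whose trajectories are the reference solutions, such that
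\[
\norm{\cS_t\phi-\cS_{t'}\phi'}_{L^1}\le L\big(\norm{\phi-\phi'}_{L^1}+|t-t'|\big).
\]
If $\phi\in\cD$ has finitely many jumps and is constant between them, then for small $t$ the function $\cS_t\phi$ is obtained by solving the Riemann problem at each jump. In (Problem $\epsilon$-BV), $\cD$ contains every $\phi$ of small enough variation with $\phi-d\in L^1$. In (Problem Isothermal), for any $M'$, it can be chosen to contain every $\phi=(\tau,w)$ with $\phi-u_{\pm\infty}\in L^1(\R_\pm)$ and $\TV(\log\tau,w)\le M'$.
\end{proposition}

In (Problem $\epsilon$-BV) we replace $v^0$ by $d$ outside a large interval. By finite speed of propagation this changes neither side of \eqref{estimate}, and it leaves $\TV v^0\le3\epsilon$. Thus in both problems $v(\cdot,t)=\cS_tv^0$.

\subsection{Relative entropy}
Suppose that \eqref{RH} holds, possibly with $u_-=u_+$. For any states $u_L,u_R$, expanding the definitions gives
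\begin{equation}\label{identity}
G_\sigma(u_+;u_R)-G_\sigma(u_-;u_L)=-P+G_\sigma(u_L;u_R)-\ell\cdot\big(f(u_-)-f(u_L)-\sigma(u_--u_L)\big),
\end{equation}
where $\ell=\eta'(u_R)-\eta'(u_L)$. The next two lemmas are standard (compare \cite{LV}), and we include their proofs.

\begin{lemma}\label{lem:curve}
Let $u\in\Sweak$. Along any Lipschitz curve $h$, the triple $(u_-,u_+,\dot h)$ satisfies \eqref{RH} for a.e.\ $t$. If $V\colon\bar\cV\to\R$ is continuous, then from any point there issues a Lipschitz curve $h$ such that $\dot h$ lies between $V(u_-)$ and $V(u_+)$ for a.e.\ $t$.
\end{lemma}

\begin{proof}
For the first claim, test \eqref{system} and \eqref{entropy} with $\theta(t)(1-n|x-h(t)|)_+$, where $\theta\ge0$, and let $n\to\infty$.

For the second, solve $\dot h_n(t)=n\int_0^{1/n}V(u(h_n(t)+y,t))\,dy$ from the given point. The right side is bounded, and Lipschitz in $h_n$. Along a subsequence, $h_n\to h$ uniformly and $\dot h_n\rightharpoonup\dot h$ weakly-$*$. For a.e.\ $t$, the one-sided essential limits of $u(\cdot,t)$ at $h(t)$ are $u_\pm(t)$. So every limit point of $\dot h_n(t)$ lies between $V(u_-)$ and $V(u_+)$, and by Fatou's lemma the weak limit does too.
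\end{proof}

Call a time \emph{good} if it is $0$ or a Lebesgue point of $t\mapsto u(\cdot,t)\in L^1_{\mathrm{loc}}$. Almost every time is good. Fix a good time $\bar t>0$ and let
\[
\Omega=\{(x,t):0\le t\le\bar t,\ |x|<R+\hat\lambda(\bar t-t)\}.
\]

\begin{lemma}\label{lem:balance}
Let $t'<t''\le\bar t$ be good, and let $x_1<\dots<x_N$ be Lipschitz curves on $[t',t'']$. Let $\psi\in\cK$ and $a\ge0$ be constant in each region bounded by the curves, and set $E(t)=\int\mathbf 1_\Omega\,a\,\eta(u|\psi)\,dx$. Then
\[
E(t'')-E(t')\le\int_{t'}^{t''}\sum_{\alpha:\,(x_\alpha(t),t)\in\Omega}\big[a_RG_{\dot x_\alpha}(u_+;u_R)-a_LG_{\dot x_\alpha}(u_-;u_L)\big]\,dt .
\]
Here $u_L,u_R$ and $a_L,a_R$ are the values of $\psi$ and $a$ on the two sides of $x_\alpha$, and $u_\pm$ are the traces of $u$ on $x_\alpha$.
\end{lemma}

\begin{proof}
For constant $b$, inequality \eqref{entropy} also holds for the pair $\eta(\cdot|b)$, $q(\cdot\,;b)$. In the region between $x_\alpha$ and $x_{\alpha+1}$, take for $b$ the value of $\psi$ and test with
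\[
a\,\theta(t)\,\chi(x,t)\min\{1,\,n(x-x_\alpha)_+,\,n(x_{\alpha+1}-x)_+\},\qquad \chi=\min\{1,\,j(R+\hat\lambda(\bar t-t)-|x|)_+\},
\]
and similarly in the two unbounded regions. Since $\chi_t=-\hat\lambda|\chi_x|$, the terms with derivatives of $\chi$ are nonpositive by \eqref{speed}. Let $n\to\infty$, using the strong traces. Then let $\theta\to\mathbf 1_{[t',t'']}$, using that the two times are good. Finally let $j\to\infty$ and sum over the regions.
\end{proof}

\section{Dissipation estimates at a single front}\label{sec:diss}

\subsection{Shocks}
The following statement takes the place of the two propositions on small and large shocks in \cite{CFK}. Its proof is deferred to Section~\ref{sec:shock}.

\begin{proposition}\label{prop:shock}
There are constants $C_0,c,K>0$ with the following property. Let $(u_L,u_R,\sigma_0)$ be an $i$-shock with states in $\cK$, let $s_0=|u_R-u_L|$, and let $u\in\Sweak$. From any point there issues a Lipschitz curve $h$ such that, for a.e.\ $t$,
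\[
-K\le\dot h<\lambda_*\quad\text{if }i=1,\qquad \lambda_*<\dot h\le K\quad\text{if }i=2,
\]
and
\begin{equation}\label{shockdiss}
a_RG_{\dot h}(u_+;u_R)-a_LG_{\dot h}(u_-;u_L)\le-c\,s_0|\dot h-\sigma_0|^2
\end{equation}
for all $a_L,a_R\ge1$ that satisfy
\begin{equation}\label{ratio}
a_L/a_R\ge1+C_0s_0\quad\text{if }i=1,\qquad a_R/a_L\ge1+C_0s_0\quad\text{if }i=2 .
\end{equation}
\end{proposition}

\subsection{Rarefaction fronts}
These need neither shift nor weight, as was observed in \cite{CKV}.

\begin{proposition}\label{prop:rar}
Let $u_L$ and $u_R=T_i(\gamma)u_L$ lie in $\cK$, with $\gamma\ge0$, and let $\sigma=\lambda_i(u_L)$. If $(u_-,u_+,\sigma)$ satisfies \eqref{RH}, then $G_\sigma(u_+;u_R)-G_\sigma(u_-;u_L)\le K\gamma^2$.
\end{proposition}

\begin{proof}
Let $r$ be the tangent to the rarefaction curve at $u_L$, so that $\nabla\lambda_i\cdot r>0$, and let $l=\eta''(u_L)r$. By \eqref{gnl} and Assumption~\ref{assum}(b), the function $l\cdot f$ is convex. Its gradient at $u_L$ is $\sigma l$, so $l\cdot(f(u_-)-f(u_L)-\sigma(u_--u_L))\ge0$. Now use \eqref{identity}, with $P\ge0$, $\ell=\gamma l+O(\gamma^2)$ and $G_\sigma(u_L;u_R)=O(\gamma^2)$.
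\end{proof}

\section{The front tracking algorithm with shifts}\label{sec:ft}

\subsection{Wave interactions}
A \emph{list} consists of a leftmost state and fronts $\alpha=1,\dots,N$. Each front has a family $i_\alpha$ and a strength $\gamma_\alpha$, and its right state is $T_{i_\alpha}(\gamma_\alpha)$ applied to its left state. Fronts of strength zero are kept and count as rarefactions. Assigning positions $x_1<\dots<x_N$ to the fronts turns a list into a step function. Two fronts $\alpha<\beta$ \emph{approach} if $i_\alpha>i_\beta$, or if $i_\alpha=i_\beta$ and one of them is a shock. We use two operations on lists.

\begin{itemize}
\item An \emph{interaction} replaces two adjacent approaching fronts, of strengths $\gamma',\gamma''$, by the $1$-front and the $2$-front that solve the Riemann problem between the outer states. Let $\hat\gamma_i$ be the outgoing strength in family $i$, and $\bar\gamma_i$ the sum of the incoming strengths in that family. Put
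\[
I=|\hat\gamma_1-\bar\gamma_1|+|\hat\gamma_2-\bar\gamma_2| .
\]
\item A \emph{halving} replaces a rarefaction of strength $\gamma$ by two of strength $\gamma/2$.
\end{itemize}

An \emph{initial list} is obtained by solving the Riemann problem at each jump of a step function $\phi$. We require $\phi$ to have values in the closure of the range of $v^0$, the same limits at $\pm\infty$ as $v^0$, and $\TV\phi\le\TV v^0$.

\begin{lemma}\label{lem:inter}
In either problem there are a set $\cK$ satisfying (K1) and (K2), a choice of $\cD$, and a functional $\Upsilon$ such that the following holds for all lists derived from an initial list by the two operations. Their states lie in $\cK$, their step functions lie in $\cD$, and
\[
\Gamma:=\sum_\alpha|\gamma_\alpha|\le K,\qquad 0\le\Upsilon\le K .
\]
A halving does not change $\Upsilon$, and an interaction lowers $\Upsilon$ by at least $I$.
\end{lemma}

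\begin{proof}
We write $\Delta$ for the change in an interaction.

\emph{(Problem $\epsilon$-BV).} This is Glimm's argument \cite{Gl}. For small waves near $d$, his estimate is $I\le K_0|\gamma'\gamma''|$; see \cite[Section 7.3]{B}. Let $Q$ be the sum of $|\gamma_\alpha\gamma_\beta|$ over approaching pairs, and let $\Upsilon=\Gamma+4K_0Q$. Then $\Delta\Gamma\le I$ and $\Delta Q\le-|\gamma'\gamma''|+I\,\Gamma$. While $K_0\Gamma\le\frac12$, this gives $\Delta\Upsilon\le-K_0|\gamma'\gamma''|\le-I$. Halving changes neither $\Gamma$ nor $Q$. By induction $\Gamma\le\Upsilon\le K\epsilon$. Take for $\cK$ a small ball about $d$, and then take $\epsilon$ small.

\emph{(Problem Isothermal).} We use the structure found by Nishida \cite{N} and the linear part of the functional in \cite{CR}. By \eqref{isocurves}, the Riemann problem reads
\[
\hat\gamma_1-\hat\gamma_2=\log(\tau_R/\tau_L),\qquad \omega(\hat\gamma_1)+\omega(\hat\gamma_2)=w_R-w_L .
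\]
It has a unique solution because $\omega$ is an increasing bijection of $\R$. The first equation bounds $|\hat\gamma_1|+|\hat\gamma_2|$ when the signs differ, and the second does so when they agree. So initially $\Gamma\le M_0$, where $M_0$ depends only on $M$ and $\cW$. Set
\[
\Upsilon=B\,\Gamma-\sum_\alpha\gamma_\alpha,\qquad B=\cosh(M_0/2).
\]
We show by induction that $\Delta\Gamma\le0$ and $\Delta\Upsilon\le-I$. Fronts of different families cross with unchanged strengths, so by symmetry it suffices to consider two $1$-fronts. With $\rho=\hat\gamma_2$ we have $\hat\gamma_1=\gamma'+\gamma''+\rho$, $I=2|\rho|$, $\Delta\sum\gamma_\alpha=2\rho$, and
\begin{equation}\label{rho}
\omega(\gamma'+\gamma''+\rho)+\omega(\rho)=\omega(\gamma')+\omega(\gamma'').
\end{equation}
The left side increases with $\rho$. On $[0,\infty)$ the function $\kappa$ is convex and increasing, and $\kappa(0)=0$.

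If both fronts are shocks, then $\omega(\gamma'+\gamma'')\le\omega(\gamma')+\omega(\gamma'')<0$. Hence $\rho\ge0$ and $\hat\gamma_1<0$, so $\Delta\Gamma=0$ and $\Delta\Upsilon=-I$.

If one front is a shock of strength $-\xi$ and the other is a rarefaction, then $\omega(\gamma'+\gamma'')\ge\omega(\gamma')+\omega(\gamma'')$, so $\rho\le0$. With $\xi_1=(\hat\gamma_1)_-$, equation \eqref{rho} becomes $2|\rho|+\kappa(|\rho|)=\kappa(\xi)-\kappa(\xi_1)$. Thus $\xi_1\le\xi\le M_0$ and $I\le B(\xi-\xi_1)$. Since $|\hat\gamma_1|+|\rho|=\gamma'+\gamma''+2\xi_1$, we get $\Delta\Gamma=-2(\xi-\xi_1)\le0$ and $\Delta\Upsilon\le-2I+I=-I$.

Finally, $\Gamma\le M_0$ bounds $\TV(\log\tau,w)$, and the outermost states are $u_{\pm\infty}$. This determines $\cK$ and $\cD$.
\end{proof}

\subsection{The shifted approximation $\psi$}
Fix $u\in\Sweak$ and $\nu>0$. At time $t_0=0$, take an initial list and halve its rarefactions until all have strength at most $2\nu$. Choose $\phi$, and distinct positions for the fronts, so that the resulting step function satisfies $\norm{\psi(\cdot,0)-v^0}_{L^1}\le\nu$.

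From time $t_{k-1}$ the fronts move as follows.
\begin{itemize}
\item An $i$-rarefaction moves with the speed $\lambda_i$ of its left state.
\item A shock follows the curve of Proposition~\ref{prop:shock} until the first time it is outside $\Omega$. From then on it moves with its Rankine--Hugoniot speed. That speed is at most $\hat\lambda$ in size, by Lax's inequalities, so the shock does not return to $\Omega$.
\end{itemize}
All speeds are bounded by $K$. All $1$-fronts are slower than $\lambda_*$, and all $2$-fronts are faster. Adjacent rarefactions of one family do not move towards each other. Therefore only approaching fronts can meet.

If no fronts meet by time $\bar t$, the construction ends. Otherwise choose a pair $(\alpha,\alpha+1)$ that meets at the first meeting time. Choose a good time $t_k>t_{k-1}$ strictly \emph{before} this meeting, and so close to it that the interval $J_k=[x_\alpha(t_k),x_{\alpha+1}(t_k)]$ has length at most $2^{-k}\nu$. At time $t_k$, let this pair interact, and halve rarefactions as long as any has strength above $2\nu$. Put the new fronts at distinct points of $J_k$, with the first and the last at its endpoints. Then restart the motion. The positions are always strictly ordered, and at time $t_k$ the function $\psi$ changes only in $J_k$.

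\begin{lemma}
The construction ends after finitely many steps.
\end{lemma}

\begin{proof}
Consider $\Upsilon+\sum_\alpha\max\{\gamma_\alpha,\nu\}$. Halving a rarefaction with $\gamma>2\nu$ leaves it unchanged. An interaction does not increase it, by Lemma~\ref{lem:inter} and the inequality
\[
\max\{\gamma'+\gamma'',\nu\}+\nu\le\max\{\gamma',\nu\}+\max\{\gamma'',\nu\},
\]
which holds when $\gamma'$ or $\gamma''$ is negative. So $N$ is bounded. Interactions preserve $N$ and halvings raise it, so there are finitely many halvings.

The rest is a familiar argument for $2\times2$ systems (compare \cite{AC}). Suppose there are infinitely many steps, so that $t_k\uparrow t_\infty\le\bar t$. After the last halving, each $x_\alpha$ is a Lipschitz function of time and has a limit at $t_\infty$. Call $\alpha$ active if the pair $(\alpha,\alpha+1)$ is chosen infinitely often. In that case $x_{\alpha+1}-x_\alpha\to0$.

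Let $\alpha,\dots,\beta$ be a maximal block of consecutive active indices, so that $x_{\beta+1}-x_\alpha\to0$. From some step on, front $\alpha$ interacts only as the left member of a pair, and so it is a $1$-front. Likewise front $\beta+1$ is eventually a $2$-front. The positive quantity $x_{\beta+1}-x_\alpha$ is then increasing, which is a contradiction.
\end{proof}

\subsection{The $L^1$ distance from $\psi$ to $v$}
For a shock $\alpha$ of $\psi$, let $s_\alpha\le K|\gamma_\alpha|$ be the size of its jump and $\sigma_\alpha$ its Rankine--Hugoniot speed. For the rarefactions we have
\begin{equation}\label{rarsum}
\sum_{\text{rarefactions}}\gamma_\alpha^2\le2\nu\,\Gamma\le K\nu .
\end{equation}

\begin{lemma}\label{lem:L1}
We have
\[
\norm{\psi(\cdot,\bar t)-v(\cdot,\bar t)}_{L^1}\le L\int_0^{\bar t}\sum_{\mathrm{shocks}}s_\alpha|\dot x_\alpha-\sigma_\alpha|\,dt+K\nu(1+\bar t).
\]
\end{lemma}

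\begin{proof}
Let $Y(t)=\norm{\cS_{\bar t-t}\psi(\cdot,t)-v(\cdot,\bar t)}_{L^1}$. By Proposition~\ref{prop:sg}, $Y(0)\le L\nu$, the jump of $Y$ at $t_k$ is at most $K2^{-k}\nu$, and $Y$ is Lipschitz between these times. Moreover,
\[
Y(t+\theta)-Y(t)\le L\norm{\psi(\cdot,t+\theta)-\cS_\theta\psi(\cdot,t)}_{L^1}.
\]
For small $\theta>0$, the map $\cS_\theta$ moves each shock by $\theta\sigma_\alpha$. It opens each rarefaction front into a fan of width $O(\theta\gamma_\alpha)$ and height $O(\gamma_\alpha)$, whose left edge moves with the front. By \eqref{rarsum}, $Y'\le L\sum s_\alpha|\dot x_\alpha-\sigma_\alpha|+K\nu$ almost everywhere. Integrate.
\end{proof}

\section{The weight $a$}\label{sec:weight}

Choose $C_1$ so that $C_1|\gamma_\alpha|\ge C_0s_\alpha$ for every shock with states in $\cK$. In both problems, define
\[
a(x,t)=\exp\Big(C_1\Big[\Upsilon(t)+\sum_{i_\alpha=1,\ x_\alpha(t)>x}(\gamma_\alpha)_-+\sum_{i_\alpha=2,\ x_\alpha(t)<x}(\gamma_\alpha)_-\Big]\Big).
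\]

\begin{lemma}\label{lem:weight}
We have $1\le a\le K$. The weight is continuous across rarefactions and satisfies \eqref{ratio} across shocks. Also $a(x,t_k+)\le a(x,t_k-)$ for $x\notin J_k$.
\end{lemma}

\begin{proof}
The bounds come from Lemma~\ref{lem:inter}. Across a front, the ratio in \eqref{ratio} equals $\exp(C_1(\gamma_\alpha)_-)$. This is $1$ for a rarefaction and at least $1+C_0s_\alpha$ for a shock. The map $\gamma\mapsto(\gamma)_-$ is subadditive and $1$-Lipschitz. So for $x\notin J_k$, the interaction at $t_k$ increases the two sums by at most $I$ in total, while $\Upsilon$ drops by at least $I$. Halvings change nothing.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We first prove \eqref{estimate} at the good time $t=\bar t$. Put $Z=\cE^2+\nu(1+\bar t)$.

\subsection*{Step 1: dissipation}
Apply Lemma~\ref{lem:balance} on each interval between consecutive times $t_0,t_1,\dots,\bar t$. By Lemma~\ref{lem:weight} and Proposition~\ref{prop:shock}, a shock in $\Omega$ contributes at most $-cs_\alpha|\dot x_\alpha-\sigma_\alpha|^2$. For a shock outside $\Omega$, this quantity is zero. By Lemma~\ref{lem:curve}, Proposition~\ref{prop:rar} and \eqref{rarsum}, the rarefactions contribute at most $K\nu$ in total.

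At time $t_k$, the function $\psi$ is unchanged outside $J_k$ and $a$ does not increase there. So $E$ increases by at most $K2^{-k}\nu$. Finally, $E(0)\le K(\cE^2+\nu)$. Summing and using \eqref{square}, we obtain
\begin{equation}\label{step1}
\norm{u(\cdot,\bar t)-\psi(\cdot,\bar t)}^2_{L^2((-R,R))}+\int_0^{\bar t}\sum_{\text{shocks}}s_\alpha|\dot x_\alpha-\sigma_\alpha|^2\,dt\le KZ .
\end{equation}

\subsection*{Step 2: the cost of the shifts}
Since $\sum s_\alpha\le K$, Lemma~\ref{lem:L1}, the Cauchy--Schwarz inequality and \eqref{step1} give
\[
\norm{\psi(\cdot,\bar t)-v(\cdot,\bar t)}^2_{L^2}\le K\norm{\psi(\cdot,\bar t)-v(\cdot,\bar t)}_{L^1}\le K\sqrt{\bar tZ}+K\nu(1+\bar t).
\]

\subsection*{Step 3: conclusion}
Combine the two steps by the triangle inequality and let $\nu\to0$. This is \eqref{estimate} at time $\bar t$. For any $t\in(0,T]$, take good times $\bar t_n\uparrow t$. Then $u(\cdot,\bar t_n)-v(\cdot,\bar t_n)$ converges weakly to $u(\cdot,t)-v(\cdot,t)$ in $L^2((-R,R))$, and the right side of \eqref{estimate} is nondecreasing in time. Weak lower semicontinuity of the norm gives \eqref{estimate} at $t$. The case $t=0$ is trivial. \qed

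\section{Proof of the dissipation estimate for shocks}\label{sec:shock}

The reflection $x\mapsto-x$ exchanges the two families, so it suffices to treat $1$-shocks. Write $\lambda=\lambda_1$ and $b=u_L\in\cK$, and set
\[
r=\dot S_b(0),\qquad H=\eta''(b),\qquad l=Hr,\qquad m=l\cdot r,\qquad g=-\nabla\lambda(b)\cdot r .
\]
The numbers $m$ and $g$ lie in $[c,K]$, and \eqref{gnl} gives $l\cdot f''(b)(r,r)=-gm$. In the next two subsections $u\in\bar\cV$ denotes a state, and we decompose
\[
X=u-b=yr+z,\qquad l\cdot z=0 .
\]
Thus $z$ is in the $2$-eigenspace of $f'(b)$. All estimates are uniform in $b$.

\subsection{The shift velocity}
Define the continuous function
\begin{equation}\label{V}
V(u)=\lambda(u)-\tfrac13\big(\lambda(u)-\lambda(b)\big)_+-\Lambda|X|^2\ \le\ \lambda(u).
\end{equation}

\begin{lemma}\label{lem:G}
For $\Lambda$ large enough, $V<\lambda_*$ on $\bar\cV$, and
\begin{equation}\label{coercive}
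G_\sigma(u;b)\ge c\big(|z|^2+|X|^4+(V(u)-\sigma)|X|^2\big)\qquad\text{whenever }\sigma\le V(u).
\end{equation}
\end{lemma}

\begin{proof}
In this proof the constants are independent of $\Lambda$. The function $\lambda$ is bounded, and it is $C^2$ near $\cK$. Hence $\lambda(u)=\lambda(b)-gy+O(|z|+|X|^2)$ on all of $\bar\cV$. In particular $V\le\lambda(b)+K|X|-\Lambda|X|^2\le\lambda(b)+K^2/(4\Lambda)$, which gives the first claim.

For the second, start from
\[
G_{\lambda(b)}(u;b)=\int_0^1\big(\eta'(b+\theta X)-\eta'(b)\big)\cdot\big(f'(b+\theta X)-\lambda(b)\big)X\,d\theta .
\]
The first factor is $\theta HX+O(|X|^2)$. The second is $(\lambda_2(b)-\lambda(b))z+\theta f''(b)(X,X)+O(|X|^3)$. This gives the first of the three expansions
\begin{align*}
G_{\lambda(b)}(u;b)&=\tfrac12(\lambda_2(b)-\lambda(b))\,Hz\cdot z-\tfrac13gm\,y^3+O(|X|^2|z|+|X|^4),\\
\eta(u|b)&=\tfrac12m\,y^2+O(|X||z|+|X|^3),\\
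\lambda(b)-V(u)&=g\max\{y,\tfrac23y\}+\Lambda|X|^2+O(|z|+|X|^2).
\end{align*}
Insert them in $G_{V(u)}(u;b)=G_{\lambda(b)}(u;b)+(\lambda(b)-V(u))\eta(u|b)$. The terms cubic in $y$ add up to $\frac16gm(y)_+^3\ge0$. By \eqref{square},
\[
G_{V(u)}(u;b)\ge c|z|^2+c\Lambda|X|^4-K(|X|^2|z|+|X|^4).
\]
For large $\Lambda$, Young's inequality absorbs the last term. Finally, add $(V(u)-\sigma)\eta(u|b)$.
\end{proof}

We fix such a $\Lambda$ from now on.

\subsection{The pointwise inequality}

\begin{lemma}\label{lem:key}
There are $C_0,c>0$ with the following property. Let $u_R=S_b(s_0)\in\cK$ with $s_0>0$, and let $\sigma_0=\sigma_b(s_0)$. Suppose that either
\begin{enumerate}
\item[(i)] $u_+=u$ and $\sigma=V(u)$, or
\item[(ii)] $(u,u_+,\sigma)$ is an entropic discontinuity and $\sigma\le V(u)$.
\end{enumerate}
Put $G=G_\sigma(u;b)$ and $F=G_\sigma(u_+;u_R)-G$. Then
\begin{equation}\label{key}
F\le C_0s_0G-c\,s_0|\sigma-\sigma_0|^2 .
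\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: states far from $b$.} In both cases $|\sigma|\le K$, and $G\ge0$ by \eqref{coercive}. Let $\ell=\eta'(u_R)-\eta'(b)=O(s_0)$. Identity \eqref{identity} gives $F\le Ks_0$. If $|X|\ge\delta_1$, then $G\ge c\delta_1^4$, and \eqref{key} holds with $C_0$ large. So we may assume $|X|<\delta_1$, where $\delta_1\le\delta_0$ is a small constant fixed in Step 3.

\smallskip
\textbf{Step 2: a formula for $F$.} By Assumption~\ref{assum}(d) and \eqref{V}, we can write $u_+=S_u(s)$ and $\sigma=\sigma_u(s)-\beta$, where
\[
s=0,\quad \beta=\lambda(u)-V(u)\in[0,K|X|]\quad\text{in case (i)},\qquad\qquad \beta=0\quad\text{in case (ii)}.
\]
Put $e(u,s)=\eta(u|S_u(s))$ and $e_0=e(b,s_0)$. Let $P(u,s)$ be the quantity $P$ in \eqref{RH} for the shock $(u,S_u(s),\sigma_u(s))$. Differentiating the Rankine--Hugoniot condition gives $(f'(S_u)-\sigma_u)\dot S_u=\dot\sigma_u(S_u-u)$, and hence Lax's formula \cite{Lax}
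\[
\partial_sP(u,s)=-\dot\sigma_u(s)\,e(u,s).
\]
Let $\Phi(u,s)=G_{\sigma_u(s)}(S_u(s);u_R)-G_{\sigma_u(s)}(u;b)$. By \eqref{identity},
\begin{equation}\label{Phi}
\Phi(u,s)=-P(u,s)+q(b;u_R)-\sigma_u(s)e_0-\ell\cdot\big(f(u)-f(b)-\sigma_u(s)X\big),
\end{equation}
and $F=\Phi(u,s)+\beta(e_0-\ell\cdot X)$. We integrate $\partial_s\Phi=\dot\sigma_u(e-e_0+\ell\cdot X)$ from $s_0$ to $s$, as in \cite{DiP,LV}, and find
\begin{equation}\label{split}
F=\Phi(u,s_0)+\underbrace{\int_{s_0}^s\dot\sigma_u(\theta)\big(e(u,\theta)-e(u,s_0)+\mu\big)\,d\theta}_{=:\,\Psi}+\beta(e_0-\ell\cdot X),
\end{equation}
where $\mu=e(u,s_0)-e_0+\ell\cdot X$.

By its definition and \eqref{square}, $\Phi(u,s_0)=O(|X|^2)$, because $|S_u(s_0)-u_R|\le K|X|$. So $\Phi(\cdot,s_0)$ equals its own first-order Taylor remainder at $b$. Writing $\cR[\varphi]=\varphi(u)-\varphi(b)-\varphi'(b)X$, we deduce from \eqref{Phi} that
\begin{equation}\label{A}
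\Phi(u,s_0)=-\cR[P(\cdot,s_0)]-e_0\,\cR[\sigma_{(\cdot)}(s_0)]-\ell\cdot\cR[f]+(\sigma_u(s_0)-\sigma_0)\,\ell\cdot X .
\end{equation}

\smallskip
\textbf{Step 3: a rough bound.} We record two facts on the compact set in (K2). First, $P$ is $C^3$, and $P=\partial_sP=0$ at $s=0$. Therefore
\begin{equation}\label{Puu}
\nabla_u^2P(u,s)=O(s),\qquad\text{and}\qquad\nabla_u^2P(u,s)=o(s)\ \text{ uniformly as }s\to0 .
\end{equation}
Second, Taylor's formula with integral remainder gives $e(u,s)=s^2k(u,s)$, with $k\in C^1$, $k(u,0)>0$ and $k(b,0)=m/2$. With Assumption~\ref{assum}(c) and compactness, this yields
\begin{equation}\label{mono}
\dot\sigma_u\le-c,\qquad\partial_se\ge cs,\qquad e(u,s_0)-e_0=O(s_0^2|X|),\qquad\mu=O(s_0|X|).
\end{equation}
In particular $e(u,\bar s)-e(u,s_0)\ge c$. Fix $\delta_1$ so small that this difference exceeds $|\mu|$. By Assumption~\ref{assum}(c), the integrand of $\Psi$ is then negative for $\theta\ge\bar s$. Put
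\[
\delta=\min\{s,\bar s\}-s_0\ \ge-s_0,\qquad\text{so that}\qquad\int_{s_0}^{s_0+\delta}(\theta^2-s_0^2)\,d\theta=\tfrac13\delta^2(3s_0+\delta)\ge\tfrac23s_0\delta^2 .
\]
It follows from \eqref{mono} that $\Psi\le-cs_0\delta^2+Ks_0|X||\delta|$. By \eqref{A} and \eqref{Puu}, $\Phi(u,s_0)=O(s_0|X|^2)$. The last term of \eqref{split} occurs only in case (i), where $s_0=|\delta|$, so it is $O(s_0|X|(|\delta|+|X|))$. Young's inequality now gives
\begin{equation}\label{rough}
F\le-cs_0\delta^2+Ks_0|X|^2 .
\end{equation}

We also have $|\sigma-\sigma_0|\le K(|X|+|\delta|)$. For $s\le\bar s$ this follows from (K2). For $s>\bar s$ it holds because $\delta\ge c$ and $|\sigma|\le K$. So it suffices to prove
\begin{equation}\label{goal}
F\le Ks_0G-cs_0|X|^2 .
\end{equation}
Indeed, adding a small multiple of \eqref{rough} to \eqref{goal} gives $F\le Ks_0G-cs_0(|X|^2+\delta^2)$, and this implies \eqref{key}.

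Inequality \eqref{rough} already implies \eqref{goal} if $|\delta|\ge K_1|X|$, for a suitable constant $K_1$. It also implies \eqref{goal} if $G\ge\varepsilon|X|^2$, with a constant depending on $\varepsilon>0$. We are left with the case
\begin{equation}\label{left}
|\delta|<K_1|X|,\qquad G<\varepsilon|X|^2,
\end{equation}
and we are free to choose $\varepsilon$ small.

\smallskip
\textbf{Step 4: the remaining case is that of Burgers' equation.} Let $o(1)$ denote any quantity which tends to zero, uniformly, as $\varepsilon\to0$. By \eqref{coercive} and \eqref{left},
\[
|X|=o(1),\qquad|z|=o(|X|),\qquad V(u)-\sigma=o(1).
\]
Thus $c\min\{s,\bar s\}\le\lambda(u)-\sigma=o(1)$. Hence $s=o(1)$, $\delta=s-s_0=O(|y|)$, and $s_0=o(1)$. For $\theta$ between $s_0$ and $s$, we therefore have
\begin{gather*}
\ell=s_0(l+o(1)),\qquad \mu=ms_0y+o(s_0|y|),\qquad\sigma_u(s_0)-\sigma_0=-gy+o(|y|),\\
\dot\sigma_u(\theta)=-\tfrac12g+o(1),\qquad e(u,\theta)-e(u,s_0)=\big(\tfrac12m+o(1)\big)(\theta^2-s_0^2).
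\end{gather*}
The first two terms in \eqref{A} are $o(s_0y^2)$, by \eqref{Puu} and $e_0=O(s_0^2)$. Up to the same error, the third is $\frac12gms_0y^2$ and the fourth is $-gms_0y^2$. The integral computed in Step 3 gives $\Psi\le-gms_0(\frac16\delta^2+\frac12y\delta)+o(s_0y^2)$. Altogether,
\begin{equation}\label{form}
\Phi(u,s_0)+\Psi\le-gm\,s_0\big(\tfrac12y^2+\tfrac12y\delta+\tfrac16\delta^2\big)+o(s_0y^2).
\end{equation}
The quadratic form equals $\frac18y^2+\frac16(\delta+\frac32y)^2$, so it is at least $\frac18y^2$.

It remains to add the last term of \eqref{split} in case (i). There $\delta=-s_0$, and
\[
\beta=\tfrac13g(y)_-+o(|y|),\qquad e_0-\ell\cdot X=-ms_0\big(y+\tfrac12\delta\big)+o(s_0|y|).
\]
If $y\ge0$, the product is $o(s_0y^2)$. If $y<0$, it subtracts $\frac13y^2+\frac16y\delta$ from the form in \eqref{form}. What is left is $\frac16(y+\delta)^2$, which is at least $\frac16y^2$ because $y$ and $\delta$ are both negative.

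In every case $F\le-(\frac18-o(1))\,gm\,s_0|X|^2$. For small $\varepsilon$ this proves \eqref{goal}, since $G\ge0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:shock}}
Let $u\in\Sweak$, and let $h$ be the curve given by Lemma~\ref{lem:curve} for the velocity \eqref{V}. Then $-K\le\dot h<\lambda_*$, by Lemma~\ref{lem:G}. For almost every $t$ there are two possibilities.

If $u_-=u_+$, then $\dot h=V(u_-)$. Otherwise $(u_-,u_+,\dot h)$ is an entropic discontinuity, and Assumption~\ref{assum}(d) gives $\dot h>\lambda(u_+)\ge V(u_+)$. Since $\dot h$ lies between $V(u_-)$ and $V(u_+)$, this forces $\dot h\le V(u_-)$.

So Lemma~\ref{lem:key} applies to the state $u_-$ with $\sigma=\dot h$. Using $G\ge0$, \eqref{ratio} and $a_R\ge1$, we find that the left side of \eqref{shockdiss} is
\[
a_RF-(a_L-a_R)G\le a_R(F-C_0s_0G)\le-c\,s_0|\dot h-\sigma_0|^2 .
\]
This proves Proposition~\ref{prop:shock}, and completes the proof of Theorem~\ref{main}. \qed

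\begin{thebibliography}{99}

\bibitem{AC} D. Amadori and R. M. Colombo, \emph{Continuous dependence for $2\times2$ conservation laws with boundary}, J. Differential Equations \textbf{138} (1997), 229--266.

\bibitem{B} A. Bressan, \emph{Hyperbolic Systems of Conservation Laws: The One-Dimensional Cauchy Problem}, Oxford University Press, 2000.

\bibitem{BC} A. Bressan and R. M. Colombo, \emph{The semigroup generated by $2\times2$ conservation laws}, Arch. Rational Mech. Anal. \textbf{133} (1995), 1--75.

\bibitem{CFK} G. Chen, C. Faile and S. G. Krupa, \emph{Solutions to conservation laws are H\"older-stable in $L^2$ in the weak-BV setting}, arXiv:2507.23645.

\bibitem{CFK2} G. Chen, C. Faile and S. G. Krupa, \emph{Quantitative weak-BV stability of ``wild'' solutions to compressible Euler equations, with a view towards higher systems}, arXiv:2509.16432.

\bibitem{CKV} G. Chen, S. G. Krupa and A. F. Vasseur, \emph{Uniqueness and weak-BV stability for $2\times2$ conservation laws}, Arch. Ration. Mech. Anal. \textbf{246} (2022), 299--332.

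\bibitem{Ch} J. Cheng, \emph{Uniqueness \& weak-BV stability in the large for isothermal gas dynamics}, arXiv:2501.16244.

\bibitem{CR} R. M. Colombo and N. H. Risebro, \emph{Continuous dependence in the large for some equations of gas dynamics}, Comm. Partial Differential Equations \textbf{23} (1998), 1693--1718.

\bibitem{Da79} C. M. Dafermos, \emph{The second law of thermodynamics and stability}, Arch. Rational Mech. Anal. \textbf{70} (1979), 167--179.

\bibitem{Da} C. M. Dafermos, \emph{Hyperbolic Conservation Laws in Continuum Physics}, 4th ed., Springer, 2016.

\bibitem{DiP} R. J. DiPerna, \emph{Uniqueness of solutions to hyperbolic conservation laws}, Indiana Univ. Math. J. \textbf{28} (1979), 137--188.

\bibitem{Gl} J. Glimm, \emph{Solutions in the large for nonlinear hyperbolic systems of equations}, Comm. Pure Appl. Math. \textbf{18} (1965), 697--715.

\bibitem{GKV} W. Golding, S. G. Krupa and A. F. Vasseur, \emph{Sharp $a$-contraction estimates for small extremal shocks}, J. Hyperbolic Differ. Equ. \textbf{20} (2023), 541--602.

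\bibitem{KMOV} M.-J. Kang, J. Meng, H. Oh and A. F. Vasseur, \emph{Weak-BV stability of inflow and outflow problems for the isentropic Euler system}, arXiv:2610.03236.

\bibitem{KV} M.-J. Kang and A. F. Vasseur, \emph{Criteria on contractions for entropic discontinuities of systems of conservation laws}, Arch. Ration. Mech. Anal. \textbf{222} (2016), 343--391.

\bibitem{Kr} S. G. Krupa, \emph{Criteria for the $a$-contraction and stability for the piecewise-smooth solutions to hyperbolic balance laws}, Commun. Math. Sci. \textbf{18} (2020), 1493--1537.

\bibitem{Lax} P. D. Lax, \emph{Shock waves and entropy}, in Contributions to Nonlinear Functional Analysis, Academic Press, 1971, 603--634.

\bibitem{LV} N. Leger and A. Vasseur, \emph{Relative entropy and the stability of shocks and contact discontinuities for systems of conservation laws with non-BV perturbations}, Arch. Ration. Mech. Anal. \textbf{201} (2011), 271--302.

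\bibitem{N} T. Nishida, \emph{Global solution for an initial boundary value problem of a quasilinear hyperbolic system}, Proc. Japan Acad. \textbf{44} (1968), 642--646.

\bibitem{V} A. F. Vasseur, \emph{Recent results on hydrodynamic limits}, in Handbook of Differential Equations: Evolutionary Equations, Vol.~4, Elsevier, 2008, 323--376.

\end{thebibliography}

\end{document}
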